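\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On the growth of iterated translated points]{On the growth of iterated translated points for contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sandon proved that a positive compactly supported contactomorphism of $\R^{2n+1}$ or $\R^{2n}\times S^1$ has infinitely many iterated translated points in the interior of its support. We prove this for every compactly supported contactomorphism other than the identity, with no positivity or isotopy assumption, and we estimate the number of distinct translated points of the first $N$ iterates. This number is at least $N/(\log N)^{1+\eps}$ for infinitely many $N$. It can be exactly $N$ for all $N$, and it can be $o(N)$ along a subsequence. For every $N$ there are at least $\log_2N-C$ such points with non-zero action, and at least $\sqrt{2N}-C$ in the non-negative case. As bounds uniform in the contactomorphism both orders are optimal, the second in every dimension and the first for $n\geq25$.
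\end{abstract}

\maketitle

\section{Introduction}

A compactly supported Hamiltonian diffeomorphism of $\R^{2n}$ other than the identity has infinitely many periodic points in the interior of its support. If it is generated by a non-negative Hamiltonian, the number of those with period at most $N$ has at least linear upper growth. Both facts are due to Viterbo \cite{V}. In this article we study their counterparts for translated points.

Let $M$ be $\R^{2n+1}$ or $\R^{2n}\times S^1$, where $n\geq1$ and $S^1=\R/\Z$, with the contact form $\alpha=dz-y\,dx$. Let $\phi$ be a compactly supported contactomorphism of $M$ and write $\phi^*\alpha=e^g\alpha$. The following notions come from \cite{S12}.

\begin{defi}
A \textbf{translated point} of $\phi$ is a point $q$ such that $g(q)=0$ and $\phi(q)$ lies on the Reeb orbit of $q$. Its \textbf{action} is $z(\phi(q))-z(q)$, and it is \textbf{non-trivial} if its action is not zero. A translated point of some $\phi^k$, $k\geq1$, is an \textbf{iterated translated point} of $\phi$, and we write $k(q)$ for the least such $k$.
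\end{defi}

On $\R^{2n}\times S^1$ actions are computed with the lift of $\phi$ that is the identity for large $|(x,y)|$. Let $Q_N(\phi)$ be the number of points in the interior of the support of $\phi$ that are translated points of at least one of $\phi,\dots,\phi^N$. Let $P_N(\phi)\leq Q_N(\phi)$ be the number of those that are non-trivial for at least one of these iterates. We call $\phi$ \emph{non-negative} if it is the time-1 map of a non-negative compactly supported Hamiltonian, and \emph{positive} if this Hamiltonian is non-zero and positive in the interior of its support.

The main theorem of \cite{S12} says that $Q_N(\phi)$, and in fact $P_N(\phi)$, tends to infinity when $\phi$ is positive. This raises two problems.

\medskip\noindent\textbf{PROBLEM 1}: Does the conclusion hold for every $\phi\neq\id$?

\medskip\noindent\textbf{PROBLEM 2}: How fast must $Q_N$ and $P_N$ grow?

\medskip
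Albers and Merry \cite{AM} obtained infinitely many iterated translated points for generic contactomorphisms of $\R^{2n+1}$ isotopic to the identity. Mazzucchelli and Sandon \cite{MS} recently proved the analogue of both of Viterbo's statements for \emph{flat translated chains}. These are different objects. They can be iterated, which is what Viterbo's argument needs, whereas a translated point of $\phi$ is usually not one of $\phi^2$. Gong and Hu \cite{GH} found locally generic, arbitrarily fast growth of translated points on certain closed manifolds. We are not aware of any earlier growth estimate in the setting of \cite{S12}. Our main result is the following.

\begin{thm}\label{main}
Let $\phi\neq\id$ be any compactly supported contactomorphism of $M$.
\begin{enumerate}
\item[(i)] The sum of $1/k(q)$ over the iterated translated points in the interior of the support diverges. In particular, for each $\eps>0$ we have $Q_N(\phi)\geq N/(\log N)^{1+\eps}$ for infinitely many $N$.
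\item[(ii)] $P_N(\phi)\geq\log_2(N+1)-C$ for all $N$.
\item[(iii)] If $\phi$ is non-negative then $P_N(\phi)\geq\sqrt{2N}-\frac12-C$ for all $N$.
\end{enumerate}
Here $C=0$ on $\R^{2n+1}$, and $C$ depends on $\phi$ on $\R^{2n}\times S^1$.
\end{thm}

Since each iterate has a translated point, one might expect a bound $P_N\geq cN$ for all $N$. This is false even for positive $\phi$, and there is little room to improve Theorem \ref{main}.

\begin{thm}\label{ex}
On both manifolds there are the following examples, all compactly supported and isotopic to the identity.
\begin{enumerate}
\item[(i)] A positive $\phi$ with $Q_N(\phi)=P_N(\phi)=N$ for all $N$. The points counted lie on one Reeb orbit and on two orbits of $\phi$.
\item[(ii)] A positive $\phi$ with $\liminf Q_N(\phi)/N=0$.
\item[(iii)] For each $N$, a positive $\phi$ with $Q_N(\phi)\leq4\lceil\sqrt N\rceil+1$.
\item[(iv)] For $n\geq25$ and each $N$, a $\phi\neq\id$ with $P_N(\phi)\leq512\lceil\log_2(N+1)\rceil$.
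\end{enumerate}
\end{thm}

Thus the least possible value of $\limsup\log Q_N/\log N$ is exactly $1$. On $\R^{2n+1}$ the minimum of $P_N$ over positive $\phi$ has order exactly $\sqrt N$, and for $n\geq25$ its minimum over all $\phi\neq\id$ has order exactly $\log N$. Note that in (iii) and (iv) the map depends on $N$. We do not know whether $\limsup Q_N/N$ is always positive, nor whether (iv) holds for $n<25$.

Theorem \ref{main} is proved in Sections \ref{gf} and \ref{count}. As in \cite{S12}, the geometric input is given by the spectral invariants of \cite{B,S11,S10}, and the use of their boundedness goes back to \cite{V}. The examples occupy Sections \ref{sym}--\ref{log}.

\section{Generating functions and existence of translated points}\label{gf}

Let $\psi$ be isotopic to the identity through compactly supported contactomorphisms. Bhupal's graph $\Gamma_\psi$ is a Legendrian in $J^1S^{2n+1}$ or $J^1(S^{2n}\times S^1)$. For $a\neq0$ it contains $(q,0,a)$ exactly when $q$ is a translated point of action $a$. By \cite{C} it has a generating function quadratic at infinity. Minimax over the unit and orientation classes gives critical values $c^-(\psi)\leq0\leq c^+(\psi)$. We use the following facts from \cite{B,S11,S10}.
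\begin{enumerate}
\item[(S1)] The numbers $c^\pm(\psi)$ are actions of translated points, and both vanish only if $\psi=\id$.
\item[(S2)] The sequences $c^\pm(\psi^k)$ are bounded. This is obvious on $\R^{2n+1}$, and follows from the energy-capacity inequality on $\R^{2n}\times S^1$.
\item[(S3)] If $\psi_1\psi_0^{-1}$ is non-negative then $\Gamma_{\psi_0}$ and $\Gamma_{\psi_1}$ have generating functions $S_0\leq S_1$ on the same bundle, with the same quadratic part. In particular $c^\pm(\psi_0)\leq c^\pm(\psi_1)$.
\end{enumerate}
To recall the reason for (S3), a family $S_t$ generating a non-negative isotopy has $\partial_tS_t\geq0$ on its fibre critical set. As this set is cut out transversely, composing with a fibrewise isotopy makes $\partial_tS_t\geq0$ everywhere.

\begin{lemma}\label{exist}
For $\phi$ as in Theorem \ref{main} there is an integer $E\geq1$ such that every $\phi^k$ has a translated point with action in $[-E,E]\setminus\{0\}$. If $M=\R^{2n+1}$ or $k>E$, any such point lies in the interior of the support.
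\end{lemma}

\begin{proof}
We have $\phi^k\neq\id$. Otherwise $\phi$ would be an isometry of some metric and equal to the identity on an open set, hence everywhere.

Let $T_s$ be the translation by $s$ in $x_1$, which preserves $\alpha$. The commutators $\psi_s=\phi\circ(T_s\phi^{-1}T_s^{-1})$ form a compactly supported isotopy starting at the identity. Fix $s$ so large that the two factors are supported over disjoint balls of $\R^{2n}$. By (S1) and (S2), each $\psi_s^k$ has a translated point whose action is non-zero and bounded independently of $k$. The same then holds for $\phi^k$ or $\phi^{-k}$. If $q$ is a translated point of $\phi^{-k}$, then $\phi^{-k}(q)$ is one of $\phi^k$ with the opposite action.

A point outside the interior of the support is fixed by $\phi$. Its action for $\phi^k$ is zero on $\R^{2n+1}$ and lies in $k\Z$ on $\R^{2n}\times S^1$.
\end{proof}

\begin{lemma}\label{strict}
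If $\phi\neq\id$ is non-negative then $0<c^+(\phi)<c^+(\phi^2)<\cdots$.
\end{lemma}

\begin{proof}
By (S1) and (S3) the sequence is positive and non-decreasing. Suppose that $c^+(\phi^k)=c^+(\phi^{k+1})=a$, and take generating functions $S_0\leq S_1$ for these two maps.

Assume that their critical sets at level $a$ have disjoint neighbourhoods $V_0$ and $V_1$. For small $\eps$, the negative gradient flow of $S_1$ deforms $\{S_1\leq a+\eps\}$ into
\[
\{S_1\leq a-\eps\}\cup\big(V_1\cap\{S_1\leq a+\eps\}\big)\subset\{S_0\leq a-\eps\}\cup\big(\{S_0\leq a+\eps\}\setminus V_0\big).
\]
The negative gradient flow of $S_0$ deforms this set into $\{S_0\leq a-\eps\}$, which contradicts the equality of the minimax values.

So $S_0$ and $S_1$ share a critical point of value $a$. Hence some $q$ is a translated point of action $a$ for both $\phi^k$ and $\phi^{k+1}$. In $\R^{2n+1}$, after lifting if necessary, this gives $\phi^k(q)=\phi^{k+1}(q)$. Then $\phi(q)=q$ and $a=0$, a contradiction.
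\end{proof}

\section{Counting iterated translated points}\label{count}

Let $I$ be the set of iterated translated points in the interior of the support, and put $\sigma(q)=\phi^{k(q)}(q)$ for $q\in I$. For any point $q$, the relation ``$\phi^i(q)$ is a translated point of $\phi^{j-i}$'' is an equivalence relation on the integers $i,j$; this is the observation behind \cite[Lemma 3.2]{S12}. It follows that $\sigma$ is injective. It also follows that $q\in I$ is a translated point of $\phi^k$, $k\geq1$, exactly when
\[
k=k(q)+k(\sigma q)+\dots+k(\sigma^{r-1}q)
\]
for some $r$ with $q,\dots,\sigma^{r-1}q\in I$. We call $(q,\dots,\sigma^{r-1}q)$ a \emph{string} of length $r$ and weight $k$. Its action is that of $q$ for $\phi^k$. Actions add under concatenation.

The following double count is in the spirit of Erd\H os's estimate for infinite Sidon sets (see \cite{HR}).

\begin{proof}[Proof of Theorem \ref{main}(i)]
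Suppose that the sum converges. A point on a cycle of $\sigma$ is periodic for $\phi$, say with minimal period $p_0$. All $p_0$ points of its orbit are translated points of $\phi^{p_0}$, so the orbit contributes at least $1$ to the sum. Hence there are finitely many cycles.

Let $p$ be $E+1$ times a common multiple of their periods. For $k\in p\Z$, the action for $\phi^k$ of a point on a cycle lies in $(E+1)\Z$. By Lemma \ref{exist}, every positive multiple of $p$ is therefore the weight of a string of pairwise distinct points. So there are at least $\lfloor N/p\rfloor$ such strings of weight at most $N$. We now bound their number from above.

Given $\eps>0$, choose a finite set $Z\subset I$ with $\sum_{q\notin Z}1/k(q)<\eps$. By the Cauchy--Schwarz inequality our strings have length at most $|Z|+\sqrt{\eps N}$. As $\eps$ is arbitrary, their maximal length is $o(\sqrt N)$. A point lies in at most $r$ strings of length $r$, so only $o(N)$ of our strings meet $Z$.

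In a string of length $r$ at least $r/2$ points have $k(q)\leq2N/r$. The number of our strings that avoid $Z$ is thus at most
\[
\sum_{r\geq1}2\,\#\{q\in I\setminus Z: k(q)\leq2N/r\}\leq\sum_{q\notin Z}\frac{4N}{k(q)}<4\eps N.
\]
For $\eps<1/(4p)$ and large $N$ this is a contradiction. The second assertion follows from $\sum_q1/k(q)=\sum_NQ_N/(N(N+1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
We may assume that $P=P_N(\phi)$ is finite. If a one-point string $(q)$ has action zero then $\sigma q=q$, and every string containing $q$ has action zero. So a non-trivial string of weight at most $N$ consists of points counted by $P$. These $P$ points split into cycles and maximal paths of $\sigma$, and each such string lies in one of these pieces.

(ii) For each piece we colour $\{0,\dots,N\}$ so that two numbers get different colours whenever their difference is the weight of a non-trivial string in the piece.

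A path with $m$ points contains $m(m+1)/2$ strings. Greedy colouring from left to right uses at most $m(m+1)/2+1\leq2^m$ colours.

Consider a cycle with $m$ points, total weight $p$ and total action zero. The weights of its non-trivial strings lie in a symmetric set of at most $m(m-1)$ non-zero residues modulo $p$. Colouring the corresponding Cayley graph of $\Z/p$ takes at most $m(m-1)+1\leq2^m$ colours.

On $\R^{2n+1}$ there are no other pieces. By Lemma \ref{exist} the product of the colourings is injective, so $N+1\leq2^P$.

On $\R^{2n}\times S^1$, let the cycles of non-zero total action have $m\geq0$ points altogether. A string in them is determined by its first point, last point and action, and the first two determine the action modulo $1$. So at most $2Em^2$ of these strings have action in $[-E,E]\setminus\{0\}$. One more greedy colouring, with at most $2Em^2+E+1\leq4E\,2^m$ colours, handles their weights and the differences $1,\dots,E$. Hence $N+1\leq4E\,2^P$.

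(iii) Let $q_k$ be a translated point of $\phi^k$ of action $c_k=c^+(\phi^k)$. On $\R^{2n+1}$, Lemma \ref{strict} shows that the sets $\{q_k,\phi^k(q_k)\}$ are distinct and have two elements. On $\R^{2n}\times S^1$ the sequence $c_k$ is strictly increasing and bounded. So the numbers $\pm c_k$ are distinct modulo $1$ for $k$ greater than some $k_0$, and the same conclusion holds for these $k$. A piece with $m$ points accounts for at most $m(m+1)/2$ such sets. Thus $N-k_0\leq P(P+1)/2$, with $k_0=0$ on $\R^{2n+1}$.
\end{proof}

\section{Rotationally symmetric examples}\label{sym}

It suffices to build the examples on $\R^{2n+1}$, since after rescaling they can be regarded as maps of $\R^{2n}\times S^1$. We use coordinates $(w,z)\in\C^n\times\R$ and the form $dz+\lambda_0$ with $\lambda_0=\frac12(x\,dy-y\,dx)$, which a shear in $z$ carries to $\alpha$. Along the flow $\phi_H^t$ of an autonomous Hamiltonian $H$ we have
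\[
\dot w=i\nabla_wH+\tfrac12H_zw,\qquad \dot z=H-\tfrac12\langle w,\nabla_wH\rangle,\qquad \dot g=H_z,\qquad \dot H=H_zH.
\]
Hence a point $q$ with $H(q)>0$ is a translated point of $\phi_H^k$ if and only if
\begin{equation}\label{eqs}
H(\phi^k_Hq)-H(q)=0,\qquad \int_0^ke^{-g_t(q)/2}\,\nabla_wH(\phi_H^tq)\,dt=0.
\end{equation}

Put $\rho=|w|^2/2$. Let $\HH$ be the set of Hamiltonians $h=a(\rho,z)b(z)$, with $a,b\geq0$ smooth, such that:
\begin{itemize}
\item $b$ is even, non-increasing in $|z|$ and supported in $[-\frac14,\frac14]$;
\item $a(0,z)=1$, $a_\rho\leq0$, $a>0$ exactly for $\rho<2$, and $|a_\rho|<a$ for $\rho\leq1$.
\end{itemize}
We call $h$ \emph{strict} if $a_\rho<0$ for $0<\rho<2$.

\begin{lemma}\label{axis}
If $h\in\HH$ is strict, the translated points of $\phi_h^k$ in $\{h>0\}$ are the points $q$ of the axis $w=0$ at which $b(\phi_h^kq)=b(q)$.
\end{lemma}

\begin{proof}
On $\{h>0\}$ we have $\dot z=b(a-\rho a_\rho)>0$. Off the axis, $w$ is rescaled and rotated through the angle
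\[
\int h_\rho\,dt=\int\frac{a_\rho}{a-\rho a_\rho}\,dz\in[-\tfrac12,0),
\]
so it does not return to its initial value. The axis is invariant, and there (\ref{eqs}) is the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(i)]
Take $h$ strict, with $b\not\equiv0$ strictly decreasing in $|z|$ on its support. Then $\phi_h^k$ has exactly one translated point in $\{h>0\}$, namely $\phi_h^{-k/2}(0)$, and its action is positive.
\end{proof}

Source-sink dynamics was used in a similar way by Cant \cite{Ca} to remove translated points on spheres. The example also shows that on $\R^{2n}\times S^1$ there may be only one translated point in the interior of the support, rather than the two asserted in \cite[Section 2]{S12}.

\section{Positive examples with few iterated translated points}\label{pos}

If $q$ is a translated point of $\phi^k$, we call $(q,\phi^kq)$ a \emph{$k$-chord}. We will make many chords share their ends, using the fact that $1,\dots,m^2$ are the differences between two sets of $m$ numbers. We first solve the linearized problem.

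For a function $u(w,z)$ and an integer $k\geq1$ put
\[
F_k(w,z)=u(w,z+k)-u(w,z).
\]
A \emph{$k$-chord of $u$} is a pair $(w,z),(w,z+k)$ such that $(w,z)$ is a critical point of $F_k$. It is non-degenerate if this critical point is. In this section $\sigma=|w|^2$.

\begin{lemma}\label{model}
Let $d,m\geq1$ be integers, $N=dm^2$, and $L\in\Z+\frac13$ with $L\geq2N$. Let $D=\{\sigma\leq5,\ \frac1{10}\leq|z|\leq L-\frac1{10}\}$. There is a smooth function
\[
u=u_1-\Lambda(\sigma)\int_0^z\varkappa\qquad\text{on }\C^n\times[-L,L]
\]
with the following properties. The function $u_1$ is supported in the interior of $D$, the function $\Lambda$ is non-decreasing and zero near $0$, and $\varkappa\geq0$ vanishes within $\frac1{10}$ of $0$ and $\pm L$. Moreover:
\begin{enumerate}
\item[(a)] If $d_wF_k(w,z)=0$ and $z$ or $z+k$ is in $\{0,\pm L\}$, then $(2z+k)\,\partial_zF_k(w,z)<0$.
\item[(b)] All chords are non-degenerate. Apart from the \emph{axial} chords $(0,\mp k/2)$ with $k>N$, their ends lie in a set of $4dm$ points of the interior of $D$. A $k$-chord with both ends on the same side of $z=0$ has $k\geq d$.
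\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq l<d$ let
\[
A^-=\{-\tfrac12-di:0\leq i<m\},\qquad A^+_l=\{\tfrac12+l+dmi:0\leq i<m\}.
\]
Each $k\in\{1,\dots,N\}$ is $j-i$ for exactly one triple $(l,i,j)$ with $i\in A^-$ and $j\in A^+_l$, and no other $k$ arises in this way.

\smallskip\noindent\emph{Step 1: functions on a rectangle.}
We work on $(\beta,t)\in[0,5]\times[-3L,3L]$ and use the following functions.
\begin{itemize}
\item $V(z)$ is odd, $V(\infty)=1$, and $V'$ is proportional to $e^{-Kz^2}$. For $j\in\Z+\frac12$ put $V_j(t)=V(t+j)$.
\item $\mu(\beta)=1-\beta/10$. The function $\lambda(\beta)\leq\mu(\beta)$ is non-increasing, with $\lambda(0)=1$ and $\lambda=0$ on $[1,5]$.
\item $\gamma=\eta_1\beta e^{-\beta/2-t^2}$.
\item $v$ is supported in $(1,3)\times(-\frac14,\frac14)$, and $v-\beta$ has exactly two critical points. Both are non-degenerate, and one is $(2,0)$.
\end{itemize}
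We choose $K$ large, then $\eta_1>0$ small, then a further constant $\eta>0$ small. Fix $l$, write $A^+=A_l^+$ and $A=A^-\cup A^+$, and set
\[
U_j=\mu V_j\quad(j\notin A),\qquad U_j=\lambda V_j\pm(1-\lambda+\gamma)+\eta jv\quad(j\in A^\pm).
\]
Note that $U_j=V_j$ at $\beta=0$. For $i<j$ in $[-4L,4L]$ put $\F=U_j-U_i$, $k=j-i$ and $t_0=-(i+j)/2$. We claim the following.
\begin{enumerate}
\item[(F1)] If $i,j\notin A$ then $\F_\beta<0$.
\item[(F2)] If exactly one of $i,j$ is in $A$, then $(t-t_0)\F_t<0$ wherever $\F_\beta\geq0$.
\item[(F3)] If $i,j\in A^-$ or $i,j\in A^+$, then $\F_\beta\leq0$ off the support of $v$, and $\F=k\eta v$ for $\beta\geq1$.
\item[(F4)] If $i\in A^-$ and $j\in A^+$, the only critical point of $\F-k\eta\beta$ is $(2,0)$, and it is non-degenerate. Also $\F_\beta>k\eta$ at $\beta=0$ and $\F_\beta<0$ for $\beta\geq3$. If $t\geq-i$ or $t\leq-j$ then $(t-t_0)\F_t<0$.
\end{enumerate}

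Claims (F1) and (F3) are immediate. In (F4) we have
\[
\F=2-\lambda(2-V_j+V_i)+2\gamma+k\eta v.
\]
For $\eta=0$ this has $\F_\beta>0$ when $\beta<2$, and equals $2+2\gamma$ when $\beta\geq1$. This gives the first three assertions for small $\eta$, as $(2,0)$ is critical for $v-\beta$. The last follows from the sign of $\gamma_t$ and from
\[
V_j'/V_i'=e^{-2Kk(t-t_0)}.
\]

Claim (F2) is a $C^1$-open condition, so we may take $\eta_1=\eta=0$. By the symmetry $(t,i,j)\mapsto(-t,-j,-i)$ we may assume that $i\in A$, with either sign. Then
\[
\F_t=\mu V_j'-\lambda V_i',\qquad \F_\beta\leq-\tfrac1{10}V_j+|\lambda'|(1+V_i).
\]
If $t<t_0$ then $\F_t>0$, and if $t=t_0$ then $\F_t\geq0$. It remains to show that $\F_\beta<0$ when $t\geq t_0$ and $\F_t\geq0$. There $V_j\geq V(\frac12)\geq\frac12$. Choose $\lambda_*>0$ such that $\lambda\leq\lambda_*$ implies $|\lambda'|\leq\frac1{50}$. This settles the case $\lambda\leq\lambda_*$. Otherwise $V_j'/V_i'\geq\lambda_*$, which for large $K$ forces $t\leq t_0+\frac14$. Then $1+V_i\leq1+V(-\frac14)$, and this tends to $0$ as $K\to\infty$.

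\smallskip\noindent\emph{Step 2: inserting the rectangles.}
Let $\mathrm{rot}_t$ be the Hopf rotation of $S^{2n-1}$ through the angle $t/(10L)$. Choose $\nu_l\in S^{2n-1}$ so that the points $\mathrm{rot}_e(\nu_l)$, for $0\leq l<d$ and integers $|e|\leq6L$, are distinct. For $j\in\Z+\frac12$ use coordinates $\sigma$, $t=z-j$ and $\nu=\mathrm{rot}_{-t}(w/|w|)$. Let $B_{l,j}$ be the set where $0<\sigma\leq5$, $|t|<3L$, and $\nu$ lies in a small round ball about $\nu_l$. These sets are disjoint. Translation by $k$ in $z$ maps $B_{l,i}$ to $B_{l,i+k}$ and preserves the coordinates.

On $B_{l,j}$ put $\beta=\beta_1(\sigma)\beta_2(\nu)\beta_3(t)$, where:
\begin{itemize}
\item $\beta_1(\sigma)=\delta^2\varsigma(\sigma/\delta^2)$ for a small $\delta$, with $\varsigma$ non-decreasing, zero near $0$, and the identity on $[1,\infty)$;
\item $\beta_2\geq0$ is radial and supported in the ball, with a non-degenerate maximum $1$ at $\nu_l$ and no other critical point where it is positive;
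\item $\beta_3$ has values in $[0,1]$, is supported in $(-3L,3L)$, and equals $1$ on $[-2L,2L]$.
\end{itemize}
Define $u=U_j(\beta,t)-\eta z\sigma$ on $B_{l,j}$, and $u=V(z)-\eta z\sigma$ elsewhere in $\{\sigma\leq5\}$. This function is smooth.

Let $\Lambda$ be any non-decreasing function that vanishes on $[0,3]$. We examine $F_k-k\Lambda(\sigma)$ at a point where its $w$-derivative vanishes and $z,z+k\in[-L,L]$. Near the axis the function is $V(z+k)-V(z)-k\eta\sigma$. So on the axis (a) holds, and the only critical point is $(0,-k/2)$, which is non-degenerate.

Off the axis, vanishing of the $\sigma$-derivative forces the point to lie in some $B_{l,i}$, with $\beta>0$ and $\F_\beta>0$. By (F1), $i$ or $j=i+k$ is in $A$, so $|t|<2L$ and $\beta_3=1$ nearby. Vanishing of the $\nu$-derivative gives $\nu=\nu_l$. Hence $\partial_zF_k=\F_t$ at the point, and $2z+k=2(t-t_0)$.

Now (a) follows from (F2)--(F4). Indeed, in case (F3) we have $|t|<\frac14$, so neither end is at height $0$ or $\pm L$. In case (F4) an end at one of these heights forces $t\geq-i$ or $t\leq-j$.

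The same claims show that a chord with $\sigma\geq\delta^2$ has $i,j\in A$, and that its $(\sigma,t)$ is one of the two critical points of $v-\beta$. Such chords are non-degenerate, because the Hessian in $\nu$ is $\sigma\F_\beta\,\mathrm{Hess}\,\beta_2$ and the mixed terms vanish. Their ends form a set of at most $4dm$ points, and the elements of $A^-$, and of each $A_l^+$, are at least $d$ apart.

An off-axis chord with $\sigma<\delta^2$ is of type (F4). So it has $k\leq N$ and starts within $O(\delta)$ of $(0,-k/2)$.

\smallskip\noindent\emph{Step 3: cancellation near the axis.}
Fix $k\leq N$. As $\delta\to0$,
\[
\delta^{-2}\big(F_k(\delta w,-\tfrac k2+\delta z)-F_k(0,-\tfrac k2)\big)\longrightarrow f(w)-cz^2
\]
in $C^1$ on compact sets, where $c>0$ and $f=|w|^2\Gamma(w/|w|)$ for $|w|\geq1$. The function $\Gamma$ is $-k\eta$ plus disjointly supported copies of $\beta_2$ with coefficients $\F_\beta(0,t_0)\beta_3(t_0)$. By (F1)--(F4), one coefficient exceeds $k\eta$ and the others are non-positive. Thus $0$ is a regular value of $\Gamma$, and $\{\Gamma\geq0\}$ is a round ball, with centre $\nu_*$ say.

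We can join $\Gamma$ to $\langle\cdot,\nu_*\rangle$ through functions having $0$ as a regular value. First interpolate linearly to the function $\langle\cdot,\nu_*\rangle-\mathrm{const}$ with the same zero set, then let the constant go to $0$. Run this homotopy slowly in $\log|w|$ as $|w|$ decreases from $1$. This gives a function with no critical point for $w\neq0$, equal to $|w|\langle w,\nu_*\rangle$ near $0$. Near $0$ replace the factor $|w|$ by a positive non-decreasing function of $|w|$ that is constant near the origin. The result has no critical points and has the form $f+f_1$, with $f_1$ smooth and compactly supported.

If a cut-off $\chi(z)$ equals $1$ near $0$ and varies slowly enough, then $f+\chi f_1-cz^2$ has no critical points. Subtract $\delta^2\chi((z+\frac k2)/\delta)f_1(w/\delta)$ from $u$, for each $k\leq N$. For small $\delta$ this removes all critical points of $F_k$ near $(0,-k/2)$. The changes are $O(\delta)$ in $C^1$. Everywhere else that they affect some $F_{k'}$, the derivative $\partial_zF_{k'}$ is bounded away from zero. So no chord is created and (a) persists.

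\smallskip\noindent\emph{Step 4: cutting off.}
The numbers $0,L,-L$ are $\frac13$ apart modulo $1$. So there is a function $u_*$, $1$-periodic in $z$, that equals $u$ within $\frac19$ of these three heights. Subtracting $u_*$ does not change any $F_k$. Let $u_1$ be $u-u_*$ times a function of $\sigma$ equal to $1$ on $[0,4]$ and supported in $[0,5)$. Let $\varkappa\geq0$ be $1$-periodic with mean $1$ and zero within $\frac1{10}$ of $\frac13\Z$. The term $-\Lambda\int_0^z\varkappa$ contributes $-k\Lambda$ to $F_k$. Taking $\Lambda'$ large on $[4,\infty)$ makes $\partial_\sigma F_k<0$ there, which completes the proof.
\end{proof}

Say that $b$ has a \emph{plateau of type $(d,L)$} if it takes some value $b_0>0$ exactly on $z_1\leq|z|\leq z_2$, where
\[
\int_{-z_1}^{z_1}\frac{dz}b=d\in\Z_{>0},\qquad \frac{z_2-z_1}{b_0}=L\in\Z+\tfrac13.
\]
We identify $\{0\leq\pm z\leq L\}$ with the two halves of the plateau by $z\mapsto\pm z_1+b_0z$. In this coordinate the flow on the axis has unit speed, with a delay $d$ at $0$.

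\begin{lemma}\label{insert}
Let $h=ab\in\HH$, with $a=1$ near the axis and with a plateau of type $(d,L)$. Let $N=dm^2\leq L/2$, and fix $C^r$-neighbourhoods of $h$ and of $\id$. Place the set $D$, suitably shrunk in $w$, on the plateau.

The neighbourhood of $h$ contains some $h'=he^{-f}\in\HH$, with $f$ non-decreasing in $\rho$ and zero near the axis, that has the following property. For every $h''\in\HH$ close enough to $h'$, the neighbourhood of $\id$ contains a contactomorphism $\psi$ supported in $D$ such that the $k$-chords of $\psi\phi^1_{h''}\psi^{-1}$ with an end in $D$ are of two kinds:
\begin{itemize}
\item at most one chord for each $k$ with $N+d<k<2L+d$;
\item chords with $k\geq d$ whose ends lie in a set of $4dm$ points.
\end{itemize}
\end{lemma}

\begin{proof}
Take $u$ from Lemma \ref{model}. Rescale $w$ so that the orbits through a neighbourhood of $D$ stay in $\{a=1\}$. Regard $\varkappa$, $u_1$ and $u_z=\partial_zu$ as functions on the plateau, extended by zero. Let $h'=he^{-\eps\Lambda\varkappa}$, and let $h''=h'+O(\eps^2)$ in a high fixed $C^{r'}$-norm.

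Let $\psi$ be the time-$\eps$ map of the Hamiltonian $b_0u_1$, followed by a contactomorphism $\psi'$ supported in $D$ and $O(\eps^2)$-close to the identity. We choose $\psi'$ below. The conjugated flow has Hamiltonian
\[
H=h\,(1+\eps u_z)+O(\eps^2).
\]

Consider $k$-chords with an end in $D$ as $\eps\to0$. By (\ref{eqs}) the other end approaches the closed plateau, so $k$ is bounded. Put $k'=k-d$ if the ends are on opposite sides and $k'=k$ otherwise. For the flow of $h$, the conformal factor $g$ vanishes between points of the plateau. So the integral in (\ref{eqs}), divided by $\eps b_0$, tends to $\nabla_wF_{k'}$.

Suppose that the other end has $|z|\leq z_1$, where $H\geq b_0+O(\eps^2)$. In the limit we get $d_wF_{k'}=0$, with one end at height $0$ and with $u_z\geq0$ at the end in $D$. This contradicts (a). If $|z|\geq z_2$, we get in the same way one end at height $\pm L$ and $u_z\leq0$ at the end in $D$, which again contradicts (a).

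So both ends lie on the plateau. There the left sides of (\ref{eqs}), divided by $\eps b_0$, converge in $C^1$ to $(\partial_zF_{k'},\nabla_wF_{k'})$. By (b) and the inverse function theorem, each of our chords is close to a $k'$-chord of $u$, and at most one is close to any given chord of $u$.

It remains to make the ends coincide exactly. Group the ends of the non-axial chords of $u$ into classes, two ends being in the same class if a chord joins them. A class has the form $\{\phi_h^j(q):j\in J\}$ with $J\subset\Z$. For $\psi'=\id$, the points $\phi_H^j(q)$, $j\in J$, have the same $w$ and the same value of $H$ up to $O(\eps^2)$.

A contact vector field and its infinitesimal conformal factor can be prescribed at finitely many points. So we can choose $\psi'$ to make these agreements exact after conjugation. Any two of the resulting points of a class then form a chord. By the uniqueness above, these are all the chords close to non-axial chords of $u$.
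\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(iii)]
Let $m=\lceil\sqrt N\rceil$. Choose $b$ with one plateau, of type $(1,2m^2+\frac13)$, and strictly decreasing in $|z|$ elsewhere on its support. Apply Lemma \ref{insert} with $h''$ strict and with the same $b$. The map $\phi=\psi\phi_{h''}^1\psi^{-1}$ is positive.

A chord in $\{h''>0\}$ with no end in $D$ is a chord of $\phi_{h''}^1$. By Lemma \ref{axis} it is either the symmetric chord from $\phi_{h''}^{-k/2}(0)$ to $\phi_{h''}^{k/2}(0)$, or has both ends on the axis in the plateau. In the second case the plateau coordinates of the ends are within $\frac1{10}$ of $\{0,\pm L\}$ and differ by an integer. They are therefore both $0$, and the chord is again symmetric.

For $1<k\leq m^2$ the symmetric chord has its ends in $D$. Hence $Q_N(\phi)\leq4m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(ii)]
Fix disjoint intervals $J_1<J_2<\cdots$ in $(0,\frac14)$ accumulating at $\frac14$. Let $b=b_i$ on $J_i$, and $b=b_i+(b_{i-1}-b_i)\chi_i$ on the preceding gap. Here $\chi_i$ decreases strictly from $1$ to $0$ and is flat at both ends. Extend $b$ evenly.

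As $b_i\to0$, the time $d_i$ needed to go from $-J_i$ to $J_i$ tends to infinity, while $b_id_i\to0$ by dominated convergence. On the other hand $b_iL_i=|J_i|$. So we can choose the $b_i$ successively, moving the right end of $J_i$ by at most $b_i$, so that $b$ is smooth and $J_i$ gives a plateau of type $(d_i,L_i)$ with $L_i\geq2N_i$, where $N_i=i^2d_i$. Note that $d_{i+1}>d_i+2L_i$.

Apply Lemma \ref{insert} to the plateaus in turn, with $m=i$. After step $i$, multiply the Hamiltonian by a factor close to $1$ that is constant for $\rho\leq1/i$ and has negative $\rho$-derivative beyond. Take all changes so small that the Hamiltonians converge smoothly to an $h''$ that is admissible for every step. Then $h''$ is strict.

The corresponding maps $\psi_i$ have disjoint supports $D_i$. Taking them close enough to the identity, their product $\psi$ is smooth, and the conjugated Hamiltonian takes disjoint sets of values on the different $D_i$. So no chord of the positive map $\phi=\psi\phi_{h''}^1\psi^{-1}$ joins two different $D_i$.

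Consider the $k$-chords with $k\leq N_i$. The later plateaus contribute none, since $d_{i+1}>N_i$. As in the previous proof, the chords with no end in any $D_j$ are symmetric and have $k\leq d_i$. The chords of the first kind in Lemma \ref{insert} have distinct values of $k$, all at most $d_i$. Therefore
\[
Q_{N_i}(\phi)\leq2d_i+\sum_{j\leq i}4jd_j\leq(4i+3)\,d_i=o(N_i).\qedhere
\]
\end{proof}

\section{Examples with a logarithmic count}\label{log}

Here the translated points will be periodic, and the same ones will serve all iterates with a given $2$-adic valuation. We first reduce the problem to one about diffeomorphisms of Euclidean space. Call a critical point \emph{positive} if its value is positive.

\begin{lemma}\label{susp}
Let $T^t$ be the flow of a compactly supported vector field $X$ on $\R^d$, and put $G_t(x)=\frac14|T^tx-x|^2$. Assume that:
\begin{enumerate}
\item[(a)] $\partial_tG_t>0$ at every positive critical point of $G_t$, for $0<t\leq N$;
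\item[(b)] the positive critical points of $G_1,\dots,G_N$ lie in a compact set containing no fixed point of any of $T^1,\dots,T^N$.
\end{enumerate}
Let $\psi$ be a diffeomorphism isotopic to the identity with compact support, and let $n\geq d$. Then there is a compactly supported contactomorphism $\phi$ of $\R^{2n+1}$, isotopic to the identity, for which $P_N(\phi)$ is the number of pairs $(x,v)$ of the following kind. For some $k\leq N$, $x$ is a positive critical point of $|\psi T^kx-\psi x|$ and $v$ is a unit vector parallel to $\psi T^kx-\psi x$.
\end{lemma}

\begin{proof}
Let $Y=\R^d\times S^{d-1}$ with the form $\langle v,dx\rangle$ and Reeb field $R$. The classical hodograph map $z=\langle x,v\rangle$, $p=x-zv$ identifies $Y$ strictly with $J^1S^{d-1}$. A diffeomorphism $T$ of $\R^d$ lifts to $Y$. A point $(x,v)$ is a translated point of the lift with action $\tau$ exactly when $Tx-x=\tau v$ and $dT^*v=v$. For $\tau\neq0$ these are the positive critical points of $|Tx-x|$, each with its two unit vectors.

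The lift $\varphi^t$ of $T^t$ has Hamiltonian $h=\langle v,X\rangle$. At a translated point $\partial_tG_t=\tau h/2$, so (a) says that
\begin{equation}\label{sign}
\tau h>0\quad\text{at every non-trivial translated point of }\varphi^t,\ 0<t\leq N.
\end{equation}

We pass to $Y\times\C^l$, where $l=n-d+1$, with points $(q,\zeta)$, the form $\hat\alpha=\langle v,dx\rangle+\lambda_0$, and $\rho=|\zeta|^2/2$. The flow of a Hamiltonian $H(q,\rho)$ is given by
\[
\dot q=X_{H(\cdot,\rho)}-\rho H_\rho R,\qquad\dot\zeta=(iH_\rho+\tfrac12RH)\zeta,\qquad\dot g=RH.
\]
So $\zeta$ is multiplied by $e^{g/2+i\Theta}$, where $\Theta=\int H_\rho\,dt$.

Given a function $\omega(\rho)\geq0$, let $K(\rho)=\exp\int_0^\rho\omega/(1+\rho\omega)$. The embedding
\[
(v,p,z,\zeta)\mapsto\big(v,\ p/K,\ (1+\rho\omega)z/K,\ e^{-i\omega z}\zeta/\sqrt K\big)
\]
pulls $\hat\alpha$ back to $\hat\alpha/K$. Moreover $(Y\times\C^l,\hat\alpha)$ is strictly isomorphic to $J^1(S^{d-1}\times\R^l)\subset J^1\R^n$. Thus $(Y\times\C^l,\hat\alpha/K)$ is an open union of Reeb orbits in the standard $\R^{2n+1}$, and it suffices to construct $\phi$ there. For this form, a non-trivial translated point with $\zeta\neq0$ satisfies
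\begin{equation}\label{off}
g=0,\qquad q\text{ is moved by }\tau\neq0\text{ along }R,\qquad\Theta=\omega(\rho)\tau,
\end{equation}
the last equation holding modulo $2\pi$. At the end we replace $\rho$ by $\delta\rho$ in all Hamiltonians, and $\omega(\rho)$ by $\delta\omega(\delta\rho)$. This multiplies both sides of the last equation, which are bounded, by $\delta$. For small $\delta$ we may therefore read it as an equality of real numbers.

Extend the lift of $\psi$ to a contactomorphism $\hat\psi$ supported in $\{\rho<1\}$, by cutting off its Hamiltonian in $\rho$. Let $\vartheta(q,\rho)$ be the angle $\Theta$ of $\hat\psi^{-1}$. Choose $1\ll\rho_1<\rho_2\ll\rho_3$, so that up to time $N$ the flow of $h$ keeps $\{\rho\leq1\}$ in $\{\rho<\rho_1\}$ and $\{\rho\leq\rho_2\}$ in $\{\rho<\rho_3\}$. Let $\omega$ be positive exactly on $[0,\rho_2)$, with $\omega>\max|R\vartheta|$ on $[0,1]$.

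By (b) there is a compactly supported $\chi:Y\to[0,1]$ that is positive at the non-trivial translated points of $\varphi^1,\dots,\varphi^N$ and whose support contains no fixed point of these maps. Put
\[
a=a_0(\rho)\big(1-\eps\chi(q)a_1(\rho)\big),\qquad\phi=\hat\psi\circ\phi^1_{ah}\circ\hat\psi^{-1}.
\]
Here $a_0$ and $a_1$ take values in $[0,1]$. The function $a_0$ has compact support, equals $1$ on $[0,\rho_3]$, and has $a_0'<0$ where $0<a_0<1$. The function $a_1$ vanishes on $[0,\rho_1]$ and has $a_1'>0$ beyond. On $\{\zeta=0\}$ the map $\phi$ is the lift of $\psi T^1\psi^{-1}$. It remains to exclude (\ref{off}) for $\phi^k$, $k\leq N$.

If $\rho\leq1$, then $\Theta$ is the difference of the values of $\vartheta$ at the two ends. Hence $|\Theta|<\omega|\tau|$.

If $\rho>1$, the point satisfies (\ref{off}) for $\phi_{ah}^k$. Along its orbit $a>0$ and the sign of $h$ is constant. There are three cases.
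\begin{itemize}
\item Suppose $h=0$. Then $q$ and $g$ follow the flow $\varphi^t$ at speed $a\leq1$, contradicting (\ref{sign}).
\item Suppose $h\neq0$ and $\Theta=0$. As $a_\rho\leq0$, we get $a_\rho=0$ along the orbit, hence $a=1$ and $da=0$ there. So $q$ is a non-trivial translated point of $\varphi^k$, and $\chi(q)>0$. This forces $\rho\leq\rho_1$, where $\omega\tau\neq0$.
\item Suppose $\Theta\neq0$. Then $h\Theta<0$, so $\rho<\rho_2$ and $h\tau<0$. For small $\eps$ the orbit stays in $\{a_0=1\}$, so it must meet the support of $\chi$. If this happened for a sequence $\eps\to0$, the limit would be a translated point of some $\varphi^k$ with $h\tau\leq0$ whose orbit meets the support of $\chi$. Such a point is not fixed, so it is non-trivial, contradicting (\ref{sign}).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(iv)]
Let $m=\lceil\log_2(N+1)\rceil$, so that $N<2^m$. Write points of $\R^{25}=\R\times\C^2\times\mathbb H^5$ as $(s,\zeta_0,\zeta_1,\xi_1,\dots,\xi_5)$. Put
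\[
r=|\zeta_1|^2,\qquad y=(|\zeta_0|-m-5,\ |\xi_1|-R_0,\dots,|\xi_5|-R_0),\qquad w=(s,y),\qquad w_j=(j,0).
\]
The large constant $R_0$ is chosen last. A \emph{bump} on an interval is the square of a smooth function, positive exactly on the interior, whose only critical point there is a non-degenerate maximum of value $1$, called its peak.

\smallskip\noindent\emph{Step 1: the flow.}
Let $T_0^t$ rotate $\zeta_0$ through the angle $2t\delta$ and $\zeta_1$ through $2t\theta$, where
\[
\delta=2^{-m-1}\pi\,e_0(|w-w_m|)\,e_1(r),\qquad\theta=\theta_0(w)\,e_2(r).
\]
The factors are chosen as follows.
\begin{itemize}
\item $e_0$ is non-increasing, equal to $1$ on $[0,m+2]$ and to $0$ beyond $m+3$.
\item $e_1$ is $1$ on $[3,8]$, zero off $[2,9]$, and monotone on $[2,3]$ and on $[8,9]$.
\item $e_2$ is $1$ on $[0,7]$ and zero beyond $8$.
\item $\theta_0$ is supported in $\{|w-w_m|<m+2,\ s<m\}$ and is independent of $y$ for $|y|\leq1$. It equals $2^{-j-1}\pi$ on $U_j=\{|s-j|\leq\frac14,\ |y|\leq1\}$ for $0\leq j<m$.
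\end{itemize}

We conjugate $T_0^t$ by maps $\psi$ that fix $s,\zeta_0,\zeta_1$ and multiply each $\xi_i$ on the left by the unit quaternion $\sqrt{1-|u_i|^2}+u_i\mathbf j$. Here $u_i$ is a sum of terms
\[
|\xi_i|^{-1}f(w,r)\,(\zeta/|\zeta|)^e,\qquad \zeta\in\{\zeta_0,\zeta_1\},\quad e\in\Z,
\]
whose real coefficients $f$ have disjoint compact supports in $\{|w-w_m|<m+4,\ r>0\}$. For large $R_0$ this defines a compactly supported diffeomorphism isotopic to the identity. Since $|u_i|$ is invariant under the flow,
\begin{equation}\label{disp}
\tfrac14|\psi T_0^tx-\psi x|^2=|\zeta_0|^2\sin^2(t\delta)+r\sin^2(t\theta)+\sum f^2\sin^2(et\delta)+\sum f^2\sin^2(et\theta),
\end{equation}
where the two sums run over the terms involving $\zeta_0$ and $\zeta_1$ respectively. Where (\ref{disp}) is positive, the map $x\mapsto(w,r)$ is a submersion. So we may find positive critical points in the variables $(w,r)$.

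Let $\chi$ be a bump on $[4,6]$ with peak $5$. For any large constant $K$, a suitable $u_1$ turns (\ref{disp}) into
\[
G_t=K\big(e^{-(r-5)^2}+\chi(r)e^{-|w-w_m|^2}\big)\sin^2(t\delta)+r\sin^2(t\theta).
\]
For large $K$ and $0<t\leq N$, the following hold wherever $G_t>0$.
\begin{enumerate}
\item[(G1)] $\partial_rG_t>0$ for $r\leq\frac92$, and $\partial_rG_t<0$ for $r\geq\frac{11}2$.
\item[(G2)] In the slab $\frac92\leq r\leq\frac{11}2$, we have $y\cdot\partial_yG_t<0$ if $y\neq0$, and $(s-m)\partial_sG_t<0$ if $s\neq m$.
\end{enumerate}
Indeed, the first summand has these properties where it is positive, because $t\delta<\pi/2$. The second has the right sign for $r\leq\frac92$. For $r\geq\frac92$ it is supported where $\delta=2^{-m-1}\pi$, and its derivatives are $O(t^2)$. It vanishes near $s=m$, and its $y$-derivative vanishes for $|y|\leq1$. So the first summand dominates.

The only positive critical point of $G_t$ is thus $(w_m,5)$. There $\partial_tG_t>0$, and the flow has period $2^{m+1}>N$. Hence $T_0^t$, conjugated using $u_1$ alone, satisfies the hypotheses of Lemma \ref{susp}.

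\smallskip\noindent\emph{Step 2: moving the maxima.}
Let $c_j=\sin^2(\pi k/2^{j+1})$, and let $\nu(k)$ be the $2$-adic valuation of $k$. Then $c_j=0$ for $j<\nu(k)$, $c_j=1$ for $j=\nu(k)$, and $c_j>0$ for $j>\nu(k)$. Choose bumps
\begin{itemize}
\item $p$ on $[-\frac14,\frac54]$, $p_1$ on $[-\frac14,\frac14]$, and an even $p_2$ on $[-1,1]$, all with peak $0$;
\item $\chi_1$ and $\chi_2$ on $[\frac12,6]$, with peaks $1$ and $5$ respectively.
\end{itemize}
For any positive constants $A_j,B_j,C_j$ we can turn (\ref{disp}), at integer times $k$, into
\[
F_k=G_k+p_2(|y|)\sum_{j=0}^{m-1}\Big(c_jA_j\,p(s-j)\chi(r)+p_1(s-j)\big(c_jB_j\chi_1(r)+c_{j-1}C_j\chi_2(r)\big)\Big).
\]
The $A_j$-terms use $\zeta_0$ with $e=2^{m-j}$, and go into $u_2$ or $u_3$ according to the parity of $j$. The $B_j$- and $C_j$-terms use $\zeta_1$ with $e=1$ and $e=2$, and go into $u_4$ and $u_5$.

Choose the constants in the order $A_{m-1},B_{m-1},C_{m-1},A_{m-2},\dots$, each so large that the corresponding condition below holds for $k\leq N$.
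\begin{enumerate}
\item[(A)] Let $\nu(k)\leq j$. The sum of $G_k$, the $A_j$-term and all terms of higher index has negative $s$-derivative at the points of the slab with $y=0$ and $j+\frac18\leq s\leq j+\frac98$.
\item[(B)] Let $\nu(k)=j$. Then $\partial_rF_k<0$ for $y=0$, $j\leq s\leq j+\frac18$ and $\frac32\leq r\leq\frac{11}2$. Also $r+B_j\chi_1(r)$ has exactly one critical point $r_j$ in $(0,\frac32]$, and it is non-degenerate.
\item[(C)] Let $\nu(k)<j$. Then $c_jB_j\chi_1+c_{j-1}C_j\chi_2$ has positive derivative on $(\frac12,\frac92]$.
\end{enumerate}

Let $\nu(k)=j$, so that the terms of index less than $j$ and the $C_j$-term vanish. Consider a positive critical point of $F_k$. By (G1) and (C), the $r$-derivative forces it to lie in the slab or in the interior $\Omega$ of $U_j\times[\frac12,6]$. In both regions every term is non-increasing in $|y|$. This holds strictly for $G_k$ in the slab and for the $B_j$-term in $\Omega$. So $y=0$, and in the same way the $s$-derivative gives $s\geq j$.

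In the slab, (A) and (G2) exclude $s\geq j+\frac18$; the terms omitted in (A) are non-increasing in $s$ on the interval concerned. In $\Omega$, the $s$-derivative of $F_k$ without the $B_j$-term is $\chi(r)$ times a function of $w$. So (A) excludes $s\geq j+\frac18$ there too. Now (B) gives $r<\frac32$, where
\[
F_k=r+B_j\,p_2(|y|)\,p_1(s-j)\,\chi_1(r).
\]
Hence the only positive critical point is $(w_j,r_j)$, and it is non-degenerate. In $\R^{25}$ it corresponds to a Morse--Bott critical manifold $\Sigma_j\cong(S^1)^2\times(S^3)^5$.

\smallskip\noindent\emph{Step 3: breaking the symmetry.}
Near $\Sigma_j$, the map $T_0^k$ is the identity if $\nu(k)>j$. If $\nu(k)=j$, it is the free involution $\iota:\zeta_1\mapsto-\zeta_1$. Let $f_j$ be an $\iota$-invariant function supported near $\Sigma_j$ that induces a Morse function with $2^7$ critical points on $\Sigma_j/\iota\cong(S^1)^2\times(S^3)^5$. Replace $\psi$ by
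\[
\psi+\eps\sum_jf_j\,\frac{\psi-\psi\circ\iota}{|\psi-\psi\circ\iota|},
\]
which for small $\eps$ is again a diffeomorphism isotopic to the identity.

Consider $|\psi T_0^kx-\psi x|$ near $\Sigma_j$. If $\nu(k)>j$ it is still zero. If $\nu(k)<j$ it still has no critical points. If $\nu(k)=j$ it does not depend on $k$ and has changed by $2\eps f_j$, so it has exactly $2^8$ critical points. Each of these carries two unit vectors, which do not depend on $k$ either. Lemma \ref{susp} now gives $\phi$ with $0<P_N(\phi)\leq2^9m$.
\end{proof}

\end{document}
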